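\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\BQP}{\cl{BQP}}
\newcommand{\BPP}{\cl{BPP}}
\newcommand{\NP}{\cl{NP}}
\newcommand{\PH}{\cl{PH}}
\newcommand{\QCMA}{\cl{QCMA}}
\newcommand{\AC}{\cl{AC^0}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Forr}{\textnormal{\textsc{Forrelation}}}
\newcommand{\ORF}{\mathrm{OR}\circ\Forr}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}

\title{$\NP^{\BQP}$ versus $\BQP^{\PH}$, Without Tail Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

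\begin{abstract}
Randomness can be moved past an $\NP$ quantifier. Aaronson, Ingram, and
Kretschmer proved that, in the black-box setting, quantum computation cannot.
We give a short proof of their theorem and of its corollary:
\begin{itemize}
\item $\NP^{\BQP}\not\subset\BQP^{\PH}$ relative to some oracle.
\item $\cl{P}=\NP$ and $\BQP\neq\QCMA$ relative to some oracle.
\end{itemize}
Like the original, the proof starts from the Raz--Tal separation of $\BQP$ from
$\PH$. The original then develops a concentration theorem for the block
sensitivity of $\AC$. We need only the textbook bound on \emph{average}
sensitivity. A $\BQP^{\PH}$ algorithm for the separating problem would give a
proper coloring of most of the Boolean cube by an $\AC$ circuit with few output
bits, and that bound forbids such a coloring.
\end{abstract}

\section{Introduction}

Does it matter whether a quantum computer is placed inside or outside a
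nondeterministic quantifier? Fortnow \cite{For05} asked a precise form of this
question in 2005: is $\NP^{\BQP}\subseteq\BQP^{\NP}$?

\subsection{The Classical Analogue}

For randomized computation the answer is yes. After amplification, one random
string works for all witnesses at once, so it can be drawn before the witness
is guessed. This gives $\NP^{\BPP}\subseteq\BPP^{\NP}$ relative to every
oracle. A quantum algorithm has no such string to draw in advance.

\subsection{Earlier Oracle Separations}

Raz and Tal \cite{RT19} used Aaronson's $\Forr$ problem \cite{Aar10} to make
$\BQP\not\subset\PH$ relative to an oracle. Aaronson, Ingram, and Kretschmer
\cite{AIK22} then answered Fortnow's question in the relativized setting, even
with $\BQP^{\PH}$ in place of $\BQP^{\NP}$. Their separating problem is $\ORF$:
given an array whose rows are $\Forr$ instances, decide whether some row is a
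yes-instance.

Their lower bound \cite[Section 4.2]{AIK22} passes through four tail
inequalities for $\AC$. A random restriction theorem of Rossman \cite{Ros17}
gives one for sensitivity (also implicit in \cite{GSTW16}). This yields one for
block sensitivity, then one for resampling a row uniformly, and then one for
making a row Forrelated. A union bound over all possible $\PH$ queries and the
BBBV hybrid argument \cite{BBBV97} finish the job. Kretschmer, Qian, Sinha, and
Tal \cite{KQST23} reuse this machinery for cryptography. Kretschmer, Qian, and
Tal \cite{KQT25} extend the resampling step to arbitrary row distributions,
again by reduction to the sensitivity tail bound. We know of no earlier proof
that avoids such a bound.

\subsection{Our Results}

We reprove the main theorem of \cite{AIK22}, Theorem 3 there, in full.

\begin{theorem}[Corollary~\ref{cor:main}, restated]\label{thm:main}
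Relative to some oracle, $\NP^{\BQP}\not\subset\BQP^{\PH}$, and in particular
$\NP^{\BQP}\not\subset\BQP^{\NP}$.
\end{theorem}

The same lower bound gives their Theorem 4.

\begin{theorem}[Corollary~\ref{cor:qcma}, restated]
Relative to some oracle, $\cl{P}=\NP$ and $\BQP\neq\QCMA$.
\end{theorem}

We import three results, all older than \cite{AIK22}: the translation of $\PH$
machines into circuits \cite{FSS84}, the average sensitivity bound of Linial,
Mansour, and Nisan \cite{LMN93}, and the Raz--Tal Theorem. Something as strong
as the last is unavoidable, since any oracle for Theorem~\ref{thm:main} also
makes $\BQP\not\subset\PH$. We use no further circuit lower bound tools and no
concentration inequality. The tail bounds and the average-case query bound of
\cite{AIK22} have other applications, but the separations do not need them and
we do not reprove them.

\subsection{Proof Techniques}

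A $\BQP^{\PH}$ machine makes quantum queries to a huge list of $\AC$ functions
of the array. Each function has low average sensitivity. The obstacle is that
the machine's queries depend on the array, so it might seek out a function that
is unusually sensitive at this particular array. This is why \cite{AIK22} need
tail bounds that survive a union bound over the list.

Our way around the obstacle is to let a circuit do the seeking. If the machine
is correct, then a short conjunction of its queries accepts a given no-instance
and rejects each of a list of neighboring yes-instances. We say that the
conjunction \emph{isolates} the instance. An $\AC$ circuit can try all short
conjunctions and output the name of the first one that isolates. By Raz--Tal,
it still finds one when the neighbors are uniformly random. But this name is a
short string that changes at \emph{every} step to a neighbor. Hence one of its
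bits has enormous average sensitivity, a contradiction.

Several ingredients are borrowed. The problem $\ORF$ and the pairing of
Raz--Tal with BBBV are from \cite{AIK22}. Sampling from query magnitudes to hit
many sensitive blocks (Lemma~\ref{lem:cert}) is the argument of Ben-David and
Kothari \cite{BK19}. Controlling each row by one auxiliary bit follows Tal's
proof of the block sensitivity bound in \cite{AIK22} and the reduction in
\cite{KQT25}. Isolated points of depth-two circuits were studied by Paturi,
Pudl\'ak, and Zane \cite{PPZ97}. Goldin, Lombardi, and Morimae \cite{GLM26}
also use sampling to make an event testable in $\PH$ before applying Raz--Tal,
for a different purpose. The step that we believe is new is the coloring by the
first isolating conjunction (Lemma~\ref{lem:iso}), which replaces all four tail
bounds and the union bound over queries.

\section{Preliminaries}

\subsection{Notation and Oracles}

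Throughout, $n$ is a growing parameter, $M=2^n$, and $N=2^{4n}$. A \emph{row}
is a string in $\bits^N$, and an \emph{array} is a list of $M$ rows. We write
$\cU$ for the uniform distribution on rows, $[M]$ for $\{1,\dots,M\}$, and
$w^{\oplus i}$ for the string $w$ with bit $i$ flipped.

For an oracle $A$, the class $\NP^{\BQP^A}$ is the union of $\NP^R$ over
languages $R\in\BQP^A$, and $\BQP^{\PH^A}$ is the union of $\BQP^H$ over
languages $H\in\PH^A$. Direct access to $A$ would add nothing, because $A$ can
be joined to $R$ or $H$.

\subsection{Circuit Complexity}

Circuits have NOT gates and unbounded fan-in AND and OR gates. We call a
circuit \emph{small} if it has size $2^{\poly(n)}$ and depth $O(1)$. Small
circuits are closed under negation, under ANDs and ORs of $2^{\poly(n)}$
circuits with common size and depth bounds, and under replacing inputs by
constants or literals. In each statement below, the polynomials in the
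conclusion and the meaning of ``large $n$'' depend only on the constants and
polynomials in the hypothesis.

\begin{theorem}[\cite{FSS84}]\label{thm:fss}
Fix a $\PH$ oracle machine $B$ and an input $y$ of length $\poly(n)$. Then
$B^A(y)$ is computed by a small circuit whose inputs are the bits of $A$ on
strings of length at most $\poly(n)$.
\end{theorem}

The \emph{average sensitivity} of $g:\bits^M\to\bits$ is
$\as(g)=\sum_{i=1}^M\Pr_w[g(w)\neq g(w^{\oplus i})]$, where $w$ is uniform.

\begin{theorem}[\cite{LMN93}; sharpened in \cite{Bop97}]\label{thm:lmn}
A circuit of size $S\ge2$ and constant depth $d$ has average sensitivity
$O((\log S)^d)$. In particular, a small circuit has average sensitivity at most
$\poly(n)$.
\end{theorem}

\subsection{Forrelation}

We use the Raz--Tal Theorem as a black box, with the same parameters as
\cite{AIK22}.

\begin{theorem}[{\cite[Theorem 1.2]{RT19}}]\label{thm:rt}
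There are a $\poly(n)$-time quantum algorithm $\mathcal{A}$ with query access
to a row, and for all large $n$ a distribution $\cF$ on rows, such that:
\begin{enumerate}
\item[(a)] $\Pr_{z\sim\cF}[\mathcal{A}(z)=1]\ge1-1/N^2$ and
$\Pr_{z\sim\cU}[\mathcal{A}(z)=1]\le1/N^2$.
\item[(b)] Every small circuit $C$ satisfies
$\left|\Pr_{z\sim\cF}[C(z)=1]-\Pr_{z\sim\cU}[C(z)=1]\right|\le\poly(n)/\sqrt N$.
\end{enumerate}
\end{theorem}

Call $z$ a \emph{yes-row} if $\mathcal{A}$ accepts it with probability at least
$2/3$, and a \emph{no-row} if $\mathcal{A}$ accepts it with probability at most
$1/3$. By (a) and Markov's inequality,
\begin{equation}\label{eq:promise}
\Pr_{z\sim\cF}[z\text{ is not a yes-row}]\le\frac{3}{N^2},
\qquad
\Pr_{z\sim\cU}[z\text{ is not a no-row}]\le\frac{3}{N^2}.
\end{equation}
An array is \emph{legal} if each of its rows is a yes-row or a no-row. The
$\ORF$ problem asks whether a legal array contains a yes-row.

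\section{A $\BQP^{\PH}$ Lower Bound for $\ORF$}

For arrays $X,Z$ and $i\in[M]$, let $X^{i\gets Z}$ be $X$ with its $i$th row
replaced by the $i$th row of $Z$. A circuit $C$ \emph{isolates} the pair
$(X,Z)$ if
\[
C(X)=1\qquad\text{and}\qquad C(X^{i\gets Z})=0\ \text{ for every } i\in[M].
\]
We show that a random pair is rarely isolated by any circuit in a fixed list,
and then that a correct algorithm would isolate almost every pair.

\subsection{Isolation Is Rare}

\begin{lemma}\label{lem:iso}
Let $C_1,\dots,C_K$ be small circuits on arrays, with $K\le2^{\poly(n)}$. If
$X\sim\cU^M$ and $Z\sim\cF^M$ are independent, then
\[
\Pr[\text{some } C_a \text{ isolates } (X,Z)]\le\poly(n)/2^n.
\]
\end{lemma}

\begin{proof}
Let $h(X,Z)$ be the least $a$ such that $C_a$ isolates $(X,Z)$, or $0$ if there
is none. It has $\ell=\lceil\log_2(K+1)\rceil\le\poly(n)$ binary digits. The
predicate ``$C_a$ isolates $(X,Z)$'' is the small circuit
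$I_a=C_a(X)\wedge\bigwedge_i\neg C_a(X^{i\gets Z})$, and for $a\geq1$ the
predicate ``$h=a$'' is $I_a\wedge\bigwedge_{a'<a}\neg I_{a'}$. Taking ORs over
$a$, we get small circuits for each digit of $h$ and for the predicate
``$h\neq0$.''

We first bound $\Pr[h\ne0]$ when $X$ and $Z$ are both uniform. For
$w\in\bits^M$, let $(X_w,Z_w)$ be obtained from $(X,Z)$ by exchanging the $i$th
rows of the two arrays whenever $w_i=1$. Fix $X$ and $Z$, and color the cube by
$c(w)=h(X_w,Z_w)$.

Suppose $c(w)=a\neq0$. Then for every $i$, the circuit $C_a$ rejects
$(X_w)^{i\gets Z_w}=X_{w^{\oplus i}}$, so $c(w^{\oplus i})\neq a$. Thus each of
the $M$ bit flips at $w$ changes one of the digits $c_1,\dots,c_\ell$ of the
color. Every bit of $(X_w,Z_w)$ is a constant or a literal in $w$, so each
digit is a small circuit in $w$. By Theorem~\ref{thm:lmn},
\[
M\cdot\Pr_w[c(w)\neq0]\;\le\;\sum_{b=1}^{\ell}\as(c_b)\;\le\;\poly(n).
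\]
Now average over uniform $(X,Z)$. Since $(X_w,Z_w)$ is then uniform too, we get
$\Pr[h(X,Z)\neq0]\le\poly(n)/M$.

Finally, switch the rows of $Z$ from $\cU$ to $\cF$ one at a time. With all
other rows fixed, ``$h\neq0$'' is a small circuit in the row being switched. By
Theorem~\ref{thm:rt}(b), the $M$ switches together change its probability by at
most $M\cdot\poly(n)/\sqrt N=\poly(n)/2^n$.
\end{proof}

\subsection{Quantum Algorithms Isolate}

The next lemma is the hybrid argument of \cite{BBBV97} followed by sampling, as
in \cite{BK19}. We include the proof.

\begin{lemma}\label{lem:cert}
Let $Q$ be a quantum algorithm making $T\ge1$ queries to a string in $\bits^s$.
Suppose $Q$ accepts $u$ with probability at most $1/3$, and accepts each of
$v^1,\dots,v^M$ with probability at least $2/3$. Then there is a list of
$k=\lceil36T^2\ln(2M)\rceil$ positions such that every $v^i$ differs from $u$
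in a listed position.
\end{lemma}

\begin{proof}
We may assume $Q$ is unitary until its final measurement. Run $Q$ on $u$, let
$\mu_t$ be the distribution obtained by measuring the query position just
before query $t$, and put $\mu=\frac1T\sum_t\mu_t$. Let $D_i$ be the set of
positions where $v^i$ differs from $u$. Change the queries from $u$ to $v^i$
one at a time, starting with the last. Changing query $t$ moves the final state
by at most $2\sqrt{\mu_t(D_i)}$ in Euclidean norm. The distance between two
unit vectors bounds the difference of their acceptance probabilities, so
\[
\frac13\le\sum_{t=1}^T2\sqrt{\mu_t(D_i)}\le2T\sqrt{\mu(D_i)}.
\]
Hence $\mu(D_i)\ge1/(36T^2)$, and $k$ independent samples from $\mu$ all miss
$D_i$ with probability at most $e^{-k/(36T^2)}\le1/(2M)$. With probability at
least $1/2$, they hit every $D_i$.
\end{proof}

Together, the two lemmas give the query version of the main theorem.

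\begin{theorem}\label{thm:query}
Let $f_1,\dots,f_s$ be small circuits on arrays, with $s\le2^{\poly(n)}$. Let
$Q$ be a quantum algorithm making $T\le\poly(n)$ queries to the string
$F(X)=(f_1(X),\dots,f_s(X))$. For large $n$, there is a legal array $X$ on
which $Q$ answers $\ORF$ correctly with probability less than $2/3$.
\end{theorem}

\begin{proof}
Suppose not. Take $k\le\poly(n)$ as in Lemma~\ref{lem:cert}, and let
$C_1,\dots,C_K$ be all ANDs of $k$ terms of the form $f_j$ or $\neg f_j$. These
are small circuits, and $K=(2s)^k\le2^{\poly(n)}$.

Draw $X\sim\cU^M$ and $Z\sim\cF^M$. By \eqref{eq:promise}, with probability at
least $1-6M/N^2$ all rows of $X$ are no-rows and all rows of $Z$ are yes-rows.
In that case $X$ is a legal no-instance and every $X^{i\gets Z}$ is a legal
yes-instance. Apply Lemma~\ref{lem:cert} to $u=F(X)$ and $v^i=F(X^{i\gets Z})$.
The conjunction asserting that $F$ agrees with $u$ in the $k$ listed positions
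is one of the $C_a$, and it isolates $(X,Z)$. So some $C_a$ isolates $(X,Z)$
with probability $1-o(1)$, contradicting Lemma~\ref{lem:iso}.
\end{proof}

\subsection{The Oracles}

What remains is a routine diagonalization.

\begin{corollary}\label{cor:main}
There is an oracle $A$ with $\NP^{\BQP^A}\not\subset\BQP^{\PH^A}$.
\end{corollary}

\begin{proof}
Choose $n_0$ so that Theorem~\ref{thm:rt} applies for all $n\ge n_0$. For each
such $n$, the bits of $A$ on strings of length $5n$ will form a legal array
$X_n$, with the first $n$ bits of the string naming the row. All other bits of
$A$ are $0$. Let
\[
L=\{0^n: n\ge n_0\text{ and }X_n\text{ contains a yes-row}\}.
\]
Since the arrays are legal, $\mathcal{A}$ decides the language
$R=\{i\in\bits^n: n\ge n_0,\ \text{row } i \text{ of } X_n\text{ is a yes-row}\}$
with bounded error on every input. So $R\in\BQP^A$, and guessing $i$ shows
$L\in\NP^R$.

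Initially fill every array with no-rows, which exist by \eqref{eq:promise}.
Enumerate the pairs $(Q,B)$ of a polynomially clocked quantum oracle machine
$Q$ and a polynomially clocked $\PH$ oracle machine $B$. Each stage handles one
pair and freezes finitely many bits of $A$. At the stage for $(Q,B)$, choose a
large $n$ for which no bit of $X_n$ is frozen, and hold the rest of $A$ fixed.
On input $0^n$, the machine $Q$ makes $\poly(n)$ queries to the values $B^A(y)$
with $|y|\le\poly(n)$. By Theorem~\ref{thm:fss}, each of these values is a
small circuit in $X_n$. By Theorem~\ref{thm:query}, we can set $X_n$ to a legal
array on which $Q$ is correct about $0^n$ with probability less than $2/3$.
Freeze $X_n$ and all bits of $A$ that these values can depend on.

Each array changes at most once, so the stages converge to an oracle $A$ with
legal arrays. No pair $(Q,B)$ decides $L$ relative to it.
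\end{proof}

The corollary about $\QCMA$ follows by adding a recursive encoding of $\NP$,
as in \cite{BM99,AIK22}.

\begin{corollary}\label{cor:qcma}
There is an oracle $\cO$ with $\cl{P}^\cO=\NP^\cO$ and
$\BQP^\cO\neq\QCMA^\cO$.
\end{corollary}

\begin{proof}
Given $A$ consisting of legal arrays as above, set $\cO(0y)=A(y)$. Set
$\cO(1y)=1$ exactly when $y$ is a padded description of a nondeterministic
oracle machine and an input that it accepts within $\sqrt{|y|}$ steps with
oracle $\cO$. The empty string gets value $0$. This defines $\cO$ by induction
on length, and each bit of $\cO$ depends only on bits of $A$ at shorter
strings. Padding gives $\cl{P}^\cO=\NP^\cO$. Also $L\in\QCMA^\cO$, with the
index of a yes-row as the witness.

Fix $A$ outside $X_n$, so that $\cO$ is fixed on strings of length at most $n$.
By listing accepting paths, write each bit $\cO(1y)$ as a DNF of size
$2^{O(\sqrt{|y|})}$ in bits of $\cO$ at strings of length at most $\sqrt{|y|}$.
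Start from a string of length at most $n^c$ and substitute these DNFs for
$\lceil\log_2c\rceil$ rounds. Only constants and bits of $X_n$ remain as
inputs. Thus every bit of $\cO$ at a string of length $\poly(n)$ is a small
circuit in $X_n$. The stages of Corollary~\ref{cor:main}, with $\cO$ in place
of $B^A$, now produce an $A$ for which $L\notin\BQP^\cO$.
\end{proof}

\section{Open Problems}

Aaronson, Ingram, and Kretschmer conjectured that some oracle makes
$\NP\subseteq\BQP$ but $\PH\not\subset\BQP$. Their suggested route requires
control over changes to many rows at once, in an array that already mixes
uniform and Forrelated rows. Can a coloring argument supply it?

Our proof also stops at parity gates, since parity properly colors the whole
cube with one bit. Given a version of the Raz--Tal Theorem for circuits with
parity gates, what could take the place of Lemma~\ref{lem:iso}?

\end{document}
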